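\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\title{An elementary proof of the quantitative Steinhaus theorem for
  compact, connected, rank-one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\begin{document}

\begin{abstract}
  Oliveira and Vallentin proved that, in a compact, connected,
  rank-one symmetric space of real dimension at least~$2$, a set
  avoiding~$N$ small and sufficiently separated distances has measure
  at most~$2^{-N}$. We give a short proof that needs no harmonic
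  analysis, special functions, or linear programming. It applies the
  Cauchy--Schwarz inequality to two concentric circles and
  inclusion-exclusion to a family of nested triangles. It yields the
  bound~$\frac32 \cdot 3^{-N}$, and a few more lines give an explicit
  separation condition that is the same for all the spaces.
\end{abstract}

\maketitle

\markboth{An elementary proof of the quantitative Steinhaus theorem}
{An elementary proof of the quantitative Steinhaus theorem}

\section{Introduction}
\label{sec:introduction}

\subsection{Steinhaus' theorem}

A subset of a metric space \defi{avoids} a distance~$t$ if no two of
its points are exactly~$t$ apart. By a theorem of
Steinhaus~\cite{Steinhaus}, a subset of~$\R^n$ of positive measure
cannot avoid arbitrarily small distances, and Weil~\cite{Weil}
extended the theorem to locally compact groups.

Avoiding finitely many distances is compatible with positive density,
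but for~$n \geq 2$ the density has to be small if the distances are
numerous and lie at very different scales. Bukh~\cite{Bukh} showed
that, as the ratios between~$N$ forbidden distances grow, the largest
possible density tends to the~$N$th power of the largest possible
density for one distance. Oliveira and Vallentin~\cite{OV10} obtained
the upper bound~$2^{-N}$ from Fourier analysis and linear
programming. Bukh's limit was later recovered through completely
positive programming by DeCorte, Oliveira, and Vallentin~\cite{DOV}.
Castro-Silva~\cite{CastroSilva} extended it to larger configurations
and also treated the sphere, again using harmonic analysis.

\subsection{Quantitative statement}

Throughout the paper,~$M$ is a compact, connected, rank-one symmetric
space of real dimension at least~$2$, and~$\mu$ is its invariant
probability measure. For a set~$H$ of positive numbers, $m_H(M)$ is
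the supremum of~$\mu(A)$ over the measurable sets~$A \subseteq M$ that
avoid every element of~$H$.

Oliveira and Vallentin~\cite[Theorem~4.1]{OV13} proved
that~$m_{\{d_1, \ldots, d_N\}}(M) \leq 2^{-N}$ if~$d_1$ is small and
each~$d_{i+1}$ is small enough in terms of~$d_i$ and~$N$. They start
from the Lov\'asz theta number of the distance graph, expand positive
kernels in Jacobi polynomials, and build a solution of a dual linear
program. Checking this solution takes asymptotic formulas for Jacobi
polynomials and their extrema, together with estimates for Bessel
functions. The statement itself involves only distances and measure,
which suggests the following.

\begin{question}
Can the exponential decay be seen directly in the geometry of~$M$?
\end{question}

We answer this by giving an elementary proof of their theorem, in a
slightly stronger form (see Theorem~\ref{thm:main} for the exact
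statement).
\medskip

\noindent
\textbf{Main result.}\enspace\emph{If
  $\pi/2 > d_1 \gg d_2 \gg \cdots \gg d_N > 0$, then}
\[
m_{\{d_1, \ldots, d_N\}}(M) \leq \tfrac32 \cdot 3^{-N} \leq 2^{-N}.
\]

The proof has two steps. First, a set that avoids a distance contains
only a small proportion of the pairs at any nearby distance. Second,
$M$ contains~$3^N$ points whose mutual distances are all close to
forbidden ones. After a random isometry is applied to these points,
the~$3^N$ events that a given one of them lands in the set are almost
disjoint. So each event has probability at most about~$3^{-N}$.

\subsection{Sources of the method}

Averaging over congruent copies of a finite set goes back to Larman
and Rogers~\cite{LarmanRogers}. Its refinement by inclusion-exclusion
is found in Sz\'ekely and Wormald~\cite{SzekelyWormald}; see also
Keleti, Matolcsi, Oliveira, and Ruzsa~\cite{KMOR}. The nested
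triangles are a curved version of Construction~2 of Erd\H{o}s, Makai,
and Pach~\cite{EMP}. Our first step plays the role of Bukh's
zooming-out lemma and of Castro-Silva's counting lemma. It is also
related to Lafforgue's H\"older estimate~\cite{Lafforgue} for circle
averages on~$S^2$, which is proved with Legendre polynomials. For the
related problem of large distances in the plane, Fourier analysis was
avoided by Falconer and Marstrand~\cite{FalconerMarstrand}, and by
Quas~\cite{Quas}, who used the second moment method as we do.

The contribution of this paper is the short proof of the first step
and the observation that these two steps suffice. No result from the
papers just listed is used in the proofs.

\subsection{Outline of the paper}

Section~\ref{sec:geometry} recalls the little geometry that is needed,
and Section~\ref{sec:proof} contains the entire proof of the main
result. Section~\ref{sec:explicit}, which is a supplement, makes the
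spacing of the distances explicit. Section~\ref{sec:questions} lists
some questions.

\section{Circles and triangles}
\label{sec:geometry}

We use the standard description of~$M$ (cf.~Wang~\cite{Wang}): it is a
sphere or one of the projective spaces~$\RP^{n-1}$, $\CP^{n-1}$,
$\HP^{n-1}$, $\OP^2$, and it is \defi{two-point homogeneous}. The
latter means that whenever~$d(x, y) = d(x', y')$, some isometry
takes~$x$ to~$x'$ and~$y$ to~$y'$. As in~\cite{OV13}, the distance
function~$d$ is scaled so that~$M$ has diameter~$\pi$.

Each of these spaces contains a cap of a round two-dimensional
sphere. Precisely, put~$\kappa = 1/2$ if~$M$ is a real projective
space and~$\kappa = 1$ otherwise. Then there are
points~$z(t, \theta) \in M$, depending continuously
on~$t \in [0, \pi/2]$ and~$\theta \in \R$, that obey the spherical law
of cosines
\begin{equation}
\label{eq:cosines}
\cos\bigl(\kappa\, d(z(s, \theta), z(t, \varphi))\bigr)
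= \cos\kappa s \cos\kappa t
+ \sin\kappa s \sin\kappa t \cos(\theta - \varphi).
\end{equation}
Indeed, the right-hand side is the inner product of~$v(s, \theta)$
and~$v(t, \varphi)$, where
$v(t, \theta) = (\cos\kappa t, \sin\kappa t \cos\theta, \sin\kappa t
\sin\theta) \in S^2$. On a sphere we take~$z = v$, and in a real
projective space we let~$z$ be the line spanned by~$v$. (Lines spanned
by unit vectors with~$v \cdot v' \geq 0$ are at
distance~$2\arccos(v \cdot v')$.) In the other spaces we take the
image of~$v$ in a complex projective line~$\CP^1 \subseteq M$, which
is isometric to~$S^2$.\footnote{To check this, view the points of~$M$
  as Hermitian idempotent matrices of trace~$1$, with
  $\cos d(P, Q) = 2 \operatorname{Re}\operatorname{tr}(PQ) - 1$
  (cf.~\cite[Section~2]{CKM}, where distances are half of ours). Send
  $v \in S^2$ to the matrix
  $P_v = \frac12 \bigl(\begin{smallmatrix} 1 + v_1 & v_2 + iv_3\\
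  v_2 - iv_3 & 1 - v_1 \end{smallmatrix}\bigr)$, padded with
  zeros. Then $2\operatorname{tr}(P_v P_{v'}) - 1 = v \cdot v'$.}

By~\eqref{eq:cosines}, the circle~$\theta \mapsto z(t, \theta)$ lies
at distance~$t$ from~$o = z(0, 0)$. As~$\theta$ runs from~$0$
to~$\pi$, the distance from~$z(t, 0)$ to~$z(t, \theta)$ runs from~$0$
to~$2t$, so it takes the value~$t$. By homogeneity, \emph{every point
of~$M$ is a vertex of an equilateral triangle of side~$t$, for
every~$0 < t \leq \pi/2$.}

From now on~$g$ is a random isometry of~$M$, chosen according to the
Haar probability measure, so that~$gx$ has distribution~$\mu$ for
each~$x \in M$. For a Borel set~$A \subseteq M$
and~$0 \leq t \leq \pi$, let
\[
p_A(t) = \Prob(gx \in A \text{ and } gy \in A),
\qquad\text{where~$d(x, y) = t$}.
\]
Two-point homogeneity makes this independent of the choice of~$x$
and~$y$. The function~$p_A$ is Borel by Fubini's theorem (move~$y$
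along a geodesic), and~$p_A(t) = 0$ if~$A$ avoids~$t$.

\section{A proof of the main theorem}
\label{sec:proof}

The following theorem contains Theorem~4.1 of~\cite{OV13}.

\begin{theorem}
\label{thm:main}
Let~$M$ be a compact, connected, rank-one symmetric space of real
dimension at least~$2$. Fix~$N \geq 1$ and any~$d_0 \in (0, \pi/2]$.
There is a function~$r\colon (0, d_0) \to (0, d_0)$ such that
\[
m_{\{d_1, \ldots, d_N\}}(M) \leq \tfrac32 \cdot 3^{-N} \leq 2^{-N}
\]
for all~$d_1, \ldots, d_N \in (0, d_0)$ with~$d_{i+1} \leq r(d_i)$
for~$1 \leq i < N$.
\end{theorem}

The only analytic ingredient is that the functions~$p_A$ are
equicontinuous.

\begin{lemma}
\label{lem:equi}
For all~$t \in (0, \pi/2)$ and~$\varepsilon > 0$ there
is~$\delta = \delta(t, \varepsilon) > 0$ such that
$|p_A(s) - p_A(t)| \leq \varepsilon$ for every Borel
set~$A \subseteq M$ and every~$s$ with~$|s - t| \leq \delta$.
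\end{lemma}

We deduce the theorem now and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put~$\varepsilon = 9^{-N}$
and~$r(t) = \min\{t/2,\ \delta(t, \varepsilon)/4\}$. Let~$d_1$,
\dots,~$d_N$ be as in the statement and let~$A$ be a measurable set
avoiding them. Passing to a subset of equal measure, we may assume
that~$A$ is Borel.

Attach a point~$x_w$ to each word~$w$ of length at most~$N$ in the
letters~$0$, $1$, $2$, as follows. The empty word gets the
point~$o$. If~$w$ has length~$i - 1$, choose an equilateral triangle
of side~$d_i$ with a vertex at~$x_w$, and call its vertices~$x_{w0}$,
$x_{w1}$, $x_{w2}$.

Let~$u$ and~$v$ be distinct words of length~$N$, first differing in
position~$i$. The points attached to their prefixes of length~$i$ are
at distance~$d_i$ from each other. Since~$d_{j+1} \leq d_j/2$ for
all~$j$, the remaining letters move each of these two points by at
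most~$\sum_{j > i} d_j \leq 2r(d_i)$. Hence
\[
|d(x_u, x_v) - d_i| \leq 4r(d_i) \leq \delta(d_i, \varepsilon).
\]
As~$p_A(d_i) = 0$, Lemma~\ref{lem:equi}
gives~$p_A(d(x_u, x_v)) \leq \varepsilon$.

So the~$3^N$ events~$\{gx_u \in A\}$ have probability~$\mu(A)$ each,
and any two of them intersect with probability at
most~$\varepsilon$. The probability of a union is at least the sum of
the probabilities minus the sum over the pairwise intersections,
whence
\[
1 \geq 3^N \mu(A) - \binom{3^N}{2} \varepsilon
\geq 3^N \mu(A) - \frac12. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equi}]
Let~$s$, $t \in (0, \pi/2]$, and let~$\theta$ and~$\varphi$ be uniform
in~$[0, 2\pi]$ and independent of each other and of~$g$. Let
$Z_t = \E_\theta\, 1_A(g z(t, \theta))$ be the proportion of the
circle of radius~$t$ that~$g$ moves into~$A$. Then
$p_A(t) = \E[1_A(go) Z_t]$, so by the Cauchy--Schwarz inequality
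\begin{equation}
\label{eq:cs}
(p_A(s) - p_A(t))^2 \leq \E (Z_s - Z_t)^2
= \E Z_s^2 - 2\, \E Z_s Z_t + \E Z_t^2.
\end{equation}

The random variable~$\cos(\theta - \varphi)$ has a density,
namely~$h(u) = 1/(\pi\sqrt{1 - u^2})$ on~$(-1, 1)$ and zero elsewhere.
So the right-hand side of~\eqref{eq:cosines} has the density
\[
h_{s,t}(u) = \frac1b\, h\Bigl(\frac{u - a}{b}\Bigr),
\qquad\text{where~$a = \cos\kappa s \cos\kappa t$
and~$b = \sin\kappa s \sin\kappa t > 0$}.
\]
Define~$q\colon \R \to [0, 1]$ by~$q(\cos\kappa\rho) = p_A(\rho)$
for~$0 \leq \rho \leq \pi$, and~$q = 0$ elsewhere. Averaging over~$g$
first, we find
\[
\E Z_s Z_t
= \E_{\theta, \varphi}\, p_A\bigl(d(z(s, \theta), z(t, \varphi))\bigr)
= \int_\R q(u) h_{s,t}(u)\, du.
\]
Apply this to the three terms in~\eqref{eq:cs}. Since~$|q| \leq 1$, we
get
\begin{equation}
\label{eq:key}
(p_A(s) - p_A(t))^2 \leq \|h_{s,s} - 2h_{s,t} + h_{t,t}\|_{L^1(\R)}.
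\end{equation}
The right-hand side does not involve~$A$. It tends to~$0$
as~$s \to t$, because translating and dilating a fixed integrable
function is continuous in the~$L^1$ norm. (This is clear for
continuous functions of compact support, and these are dense
in~$L^1$.)
\end{proof}

The lemma is where a second dimension is essential. In dimension one a
circle consists of two points, so there is no density~$h$, and
exponential decay does fail there~\cite[Section~2]{OV13}.

\section{Explicit spacing of the distances}
\label{sec:explicit}

Estimating the norm in~\eqref{eq:key} shows that~$r$ can be taken
linear and independent of~$M$.

\begin{theorem}
\label{thm:explicit}
For~$d_0 = 3/2$, Theorem~\ref{thm:main} holds
with~$r(t) = 3^{-8N-6}\, t$.
\end{theorem}

\begin{proof}
We claim that, for every Borel set~$A$ and all~$s$, $t \in (0, \pi/2]$,
\begin{equation}
\label{eq:holder}
|p_A(s) - p_A(t)|^4 \leq 144\, \frac{|s - t|}{\max\{s, t\}}.
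\end{equation}
Granting this, let~$t < 3/2$ and~$|s - t| \leq 4 \cdot 3^{-8N-6}\, t$.
Then~$0 < s < \pi/2$, and the right-hand side of~\eqref{eq:holder} is
at most~$576 \cdot 3^{-8N-6} < (9^{-N})^4$. So we may
use~$\delta(t, 9^{-N}) = 4 \cdot 3^{-8N-6}\, t$ in the proof of
Theorem~\ref{thm:main}, which gives the stated function~$r$.

To prove the claim, assume~$s < t$ and put~$\eta = 1 - s/t$. For an
interval~$I = (\alpha, \beta)$, let~$h_I$ be the probability
density~$1/(\pi\sqrt{(u - \alpha)(\beta - u)})$ on~$I$. A subinterval
of length~$\ell |I|$ at either end of~$I$ has mass
$(2/\pi) \arcsin\sqrt\ell \leq \sqrt\ell$ under~$h_I$.
If~$I \subseteq J$, then~$h_I \geq h_J$ on~$I$, and~$J \setminus I$
consists of at most two intervals at the ends of~$J$. Therefore
\[
\|h_I - h_J\|_{L^1} = 2 \int_{J \setminus I} h_J(u)\, du
\leq 2 \sqrt{2 (1 - |I|/|J|)}.
\]

Now~$h_{s,t} = h_I$ for~$I = (\cos\kappa(s + t), \cos\kappa(t - s))$,
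an interval of length $2 \sin\kappa s \sin\kappa t$. The intervals
belonging to~$h_{s,t}$ and~$h_{s,s}$ lie in the
interval~$J = (\cos 2\kappa t, 1)$ belonging to~$h_{t,t}$. By
concavity of the sine, each of them fills at least a
fraction~$(s/t)^2 \geq 1 - 2\eta$ of~$J$. Hence~$h_{s,t}$
and~$h_{s,s}$ are both within~$4\sqrt\eta$ of~$h_{t,t}$ in the~$L^1$
norm. The right-hand side of~\eqref{eq:key} is then at
most~$12\sqrt\eta$, and~\eqref{eq:holder} follows.
\end{proof}

\section{Some questions}
\label{sec:questions}

We have aimed at a short argument and have not optimized the
constants. Two questions concern how far it can be pushed.

\begin{enumerate}
\item Our base~$1/3$ is the same for all~$M$. The theorem
  of~\cite{OV13} is stated with base~$1/2$, but the computation behind
  it gives a base depending on~$M$, which is smaller than~$1/3$ in
  high dimension. Can other finite configurations lead to an equally
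  short proof of a sharp limit theorem like Bukh's?

\item The ratio in Theorem~\ref{thm:explicit} grows with~$N$ because
  all pairs of points are allowed the same error~$\varepsilon$. Can
  the argument be arranged to give exponential decay for a ratio
  independent of~$N$, still without harmonic analysis?
\end{enumerate}

\end{document}
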